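\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\fm{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.}\quad #2\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Large data global weak solutions of the Vlasov--Riesz system beyond the Manev singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Vlasov equation on $\R^d$ with the Riesz potential $|x|^{-(d-1+\gamma)}$. For $\gamma>0$ this potential is more singular than the Manev potential. The force is then $\gamma$ derivatives rougher than the density, and the conservation laws give no meaning to the nonlinear term. We construct global weak solutions for \emph{all bounded data of finite mass and energy} when $0<\gamma<\min\{1/2,1/d\}$. The interaction may be repulsive in any dimension, or attractive in dimensions one and two. The main tool is a velocity averaging estimate for forces of negative regularity: for $s<1/4$, a force in $L^1_{t,x}+L^2_tH^{-s}_x$ produces velocity averages with $s$ derivatives in $L^2_{t,x}$, in the Besov sense. We prove it along the true characteristics, by an induction on time scales and a stopping time argument.
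\end{abstract}

\tableofcontents

\section{Introduction}

The Vlasov--Riesz system describes a collisionless gas whose particles interact through an inverse power law:
\be\label{VR}
(\textup{VR})\qquad\left\{\begin{array}{l}
\p_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad f(0)=f_0,\\[2pt]
E=-\sigma\nabla_x\big(|x|^{-\alpha}*\rho\big),\qquad \rho=\displaystyle\int_{\R^d}f\,dv.
\end{array}\right.
\ee
Here $f(t,x,v)\ge0$ is defined on $[0,\infty)\times\R^d\times\R^d$, and $0<\alpha<d$. The interaction is repulsive for $\sigma=1$ and attractive for $\sigma=-1$. We write
\[
\alpha=d-1+\gamma,\qquad\text{so that}\qquad \widehat E(t,\xi)=-i\sigma c_{d,\alpha}\,\xi|\xi|^{\gamma-1}\widehat\rho(t,\xi),\quad c_{d,\alpha}>0.
\]
The Coulomb force has $\gamma=-1$ and the pure Manev force has $\gamma=0$. The formal endpoint $\gamma=1$ is the Vlasov--Dirac--Benney equation.

For bounded data of finite energy, the Manev exponent is the natural limit of the classical theory of weak solutions. If $\gamma\le0$, the conservation laws make $E$ a locally integrable function, so $Ef$ is defined. If $\gamma>0$, they place $E$ only in a Sobolev space of negative order, while $f$ is merely bounded. To our knowledge, global existence for large data has not been established for any $0<\gamma<1$.

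We show that the equation itself generates the regularity needed to define $Ef$. We use the following notion of solution.

\begin{definition}\label{defweak}
A nonnegative $f\in L^\infty([0,\infty);L^1\cap L^\infty(\R^{2d}))$, weak-$*$ continuous in time, is a \emph{global weak solution} of \eqref{VR} if
\be\label{weak}
\lim_{h\to0}\int_0^\infty\!\!\int_{\R^{2d}} f\,\big(\p_t\varphi+v\cdot\nabla_x\varphi+(\eta_h*E)\cdot\nabla_v\varphi\big)\,dx\,dv\,dt=-\int_{\R^{2d}}f_0\,\varphi(0)\,dx\,dv
\ee
for every $\varphi\in C_c^\infty([0,\infty)\times\R^{2d})$ and \emph{every} Schwartz function $\eta$ with $\int\eta=1$. Here $\eta_h(x)=h^{-d}\eta(x/h)$.
\end{definition}

If $E\in L^1_{loc}([0,\infty);L^q_x)$ for some $q\ge 1$, this is the usual distributional formulation. Let
\[
\mathcal K(f)=\frac12\int|v|^2f\,dx\,dv,\qquad \mathcal W(f)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|^{\alpha}}\,dx\,dy,\qquad\mathcal H=\mathcal K+\sigma\mathcal W.
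\]

\begin{theorem}\label{main}
Let $d\ge1$, $\bar d=\max\{d,2\}$ and $0<\gamma<1/\bar d$. Suppose that $\sigma=1$, or that $\sigma=-1$ and $d\le2$. Let $f_0\ge0$ satisfy
\[
f_0\in L^1\cap L^\infty(\R^{2d}),\qquad \mathcal K(f_0)+\mathcal W(f_0)<\infty.
\]
Then \eqref{VR} has a global weak solution. For all $t\ge0$ and $1\le q\le\infty$,
\be\label{cons}
\|f(t)\|_{L^1}=\|f_0\|_{L^1},\qquad\|f(t)\|_{L^q}\le\|f_0\|_{L^q},\qquad\mathcal H(f(t))\le\mathcal H(f_0).
\ee
Moreover, for every $\phi\in C^1_c(\R^d)$ and every $s<1/4$,
\be\label{reg}
\sup_{T\ge0}\Big\|\int\phi(v)f\,dv\Big\|_{L^2([T,T+1];H^s_x)}<\infty.
\ee
\end{theorem}

\begin{remark}
The theorem covers $0<\alpha<1/2$ on the line, $1<\alpha<3/2$ in the plane, and $2<\alpha<7/3$ in three dimensions. In these cases $\mathcal W(f_0)<\infty$ follows from the other assumptions, by the Hardy--Littlewood--Sobolev inequality.
\end{remark}

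\begin{remark}
The solutions are limits of Vlasov flows with smoothed potentials. The proof shows that every limit point of these flows solves \eqref{VR}. In particular, oscillations at the smoothing scale leave no defect term in the equation.
\end{remark}

The next three subsections collect the conservation laws, earlier work and notation. Subsection \ref{outline} reduces Theorem \ref{main} to three propositions. Subsections \ref{ideas} and \ref{open} discuss the ideas behind them and what remains open.

\subsection{The regularized system and its conservation laws}

For $0<\nu\le1$, replace $|x|^{-\alpha}$ in \eqref{VR} by $e^{\nu\Delta}|x|^{-\alpha}$. This potential is bounded, and so are all its derivatives. For a bounded Lipschitz force kernel and a finite nonnegative initial measure, the Vlasov equation has a unique global solution, which is transported by its own characteristics \cite{Dobrushin}. We denote this solution by $(f^\nu,E^\nu)$.

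The flow preserves Lebesgue measure, so all $L^q$ norms of $f^\nu$ are conserved. The energy $\mathcal K+\sigma\mathcal W^\nu$ is also conserved, where
\be\label{Wnu}
\mathcal W^\nu(f)=c\int|\xi|^{\gamma-1}e^{-\nu|\xi|^2}|\widehat\rho(\xi)|^2\,d\xi\le\mathcal W^0(f)=\mathcal W(f).
\ee
Under the assumptions of Theorem \ref{main}, we have
\be\label{kin}
\sup_{\nu}\sup_{t\ge0}\int(1+|v|^2)f^\nu(t)\,dx\,dv<\infty.
\ee
This is immediate if $\sigma=1$. Suppose that $d\le2$. The usual interpolation inequality $\int\rho^{1+2/d}\lesssim\|f\|_{L^\infty}^{2/d}\mathcal K$ gives $\|\rho\|_{L^2}^2\lesssim1+\mathcal K$. Splitting \eqref{Wnu} at $|\xi|=\lambda$, we get $\mathcal W^\nu\lesssim\lambda^\alpha+\lambda^{\gamma-1}(1+\mathcal K)$. A large fixed $\lambda$ gives \eqref{kin} for $\sigma=-1$.

\subsection{Previous results}

Global weak solutions of the Vlasov--Poisson system go back to Arsen'ev \cite{Arsenev} and Horst--Hunze \cite{HH}. Bobylev, Dukes, Illner and Victory \cite{BDIV} studied the Manev case and found blow-up for attractive forces. Choi--Jeong \cite{CJ2} constructed global weak solutions for the Manev potential in the presence of a Fokker--Planck term. Katriadakis \cite{Kat} recently proved large data global well-posedness for $d\ge4$ and forces less singular than $|x|^{-3}$, and for the repulsive Coulomb force in $d=4$. All these results concern $\gamma\le0$.

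The large data results known for $\gamma>0$ are local in time. Choi--Jeong \cite{CJ1} proved local well-posedness in weighted Sobolev spaces for $\gamma<1/4$. Theirs is the closest earlier work, since it uses velocity averaging to recover the derivatives lost by the force. Chaub \cite{Chaub} reached all $\gamma<1$ on the torus. For $\gamma=1$, local well-posedness in Sobolev spaces depends on a stability condition; see Bardos--Nouri \cite{BN} and Han-Kwan--Rousset \cite{HKR}.

Averaging lemmas were developed in \cite{GLPS}. DiPerna--Lions \cite{DL} showed that bounded solutions with a force in $L^2_{t,x}$ have velocity averages in $H^{1/4}$, and used this to construct weak solutions of the Vlasov--Maxwell system. In one dimension, Golse--Perthame \cite{GP} obtained related estimates for sources that are measures. These lemmas treat $\nabla_v\cdot(Ef)$ as a given source. In our problem no bound on that source is known in advance.

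Several ideas in our proof come from earlier work.
\begin{itemize}
\item Time is cut into intervals on which trajectories are nearly free, as in Pfaffelmoser \cite{Pf}.
\item The oscillation of the force is integrated along characteristics. This was done by Klainerman--Staffilani \cite{KS} and Champagnat--Jabin \cite{ChJ}, and in an iterated, frequency localized form by Wang \cite{Wang}.
\item Two trajectories are compared through maximal functions evaluated along each of them, as in Crippa--De Lellis \cite{CDL}.
\item A curved configuration is treated by induction on scales, being nearly flat at each step; compare \cite{BBBCF}.
\end{itemize}

\subsection{Notation and preliminaries}

The letters $k,l,R$ denote numbers in $\{1,2,4,\dots\}$. Fix a smooth, radial, nonincreasing function $\psi$ on $\R^d$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put $\psi_1=\psi$, and $\psi_k(\xi)=\psi(\xi/k)-\psi(2\xi/k)$ for $k\ge2$. Let $P_k$ and $\Pi_\lambda$ be the Fourier multipliers in $x$ with symbols $\psi_k$ and $\mathbf 1_{|\xi|\le\lambda}$.

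We write $\|g\|_q$ for the norm of $L^q([0,1]\times\R^d)$, and $\|g\|_{2,J}$ for that of $L^2(J\times\R^d)$. Let $\mathcal G_k$ be the space of $g\in L^2([0,1]\times\R^d)$, scalar or vector valued, whose spatial Fourier transform is supported in $\operatorname{supp}\psi_k$. For $g\in\mathcal G_k$,
\be\label{bern}
\sum_{\beta\in\mathbb N_0^d}\frac{k^{-|\beta|}}{\beta!}\|\p_x^\beta g\|_{2,J}\le e^{2d}\|g\|_{2,J}.
\ee

A \emph{weight} is a Borel function $w(t,x,v)$ with $|w|\le1$ that is $1$-Lipschitz in $(x,v)$. We set $\rho_w=\int wf\,dv$. For an interval $J$ and $C^1$ paths $X,y$, define
\be\label{bracket}
\begin{split}
[g]^w_J(X)&=\sup_{J'\subset J}\Big|\int_{J'}w(t,X(t),\dot X(t))\,g(t,X(t))\,dt\Big|,\\
\|y\|_J&=\sup_J|y|+\int_J|\dot y|\,dt.
\end{split}
\ee
The supremum in the first line is over subintervals, and we omit $w$ when $w\equiv1$. The bracket is monotone and countably subadditive in $J$. We also write $\osc_Jy=\sup_{t,t'\in J}|y(t)-y(t')|$.

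\begin{definition}[Bundles]\label{bundle}
Let $k\ge2$, and let $J\subset[0,1]$ be a compact interval. A $\sigma$-finite measure $\pi$, carried by a set $\Gamma\subset C^1(J;\R^d)$, is an \emph{$(r,\theta)$-bundle at frequency $k$} if the following conditions hold.
\begin{enumerate}
\item[(i)] Every $X\in\Gamma$ satisfies $|\dot X|\le r$ on $J$.
\item[(ii)] For each $t\in J$, the image of $\pi$ under $X\mapsto(X(t),\dot X(t))$ has density at most $1$.
\item[(iii)] If $y$ is the difference of two paths in $\Gamma$, then for every interval $J'\subset J$,
\[
|J|\osc_{J'}\dot y\le\theta\big(\|y\|_{J'}+k^{-1}\big).
\]
\end{enumerate}
\end{definition}

\subsection{An outline of the proof of Theorem \ref{main}}\label{outline}

The argument runs through the chain
\[
\text{orthogonality on bundles}\ \Longrightarrow\ \text{linear averaging}\ \Longrightarrow\ \text{uniform bounds}\ \Longrightarrow\ \text{Theorem \ref{main}}.
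\]

\step{1}{The three estimates.}

\begin{proposition}\label{orth}
For every integer $n\ge0$ and every $r\ge1$ there are $\theta=\theta(d,n,r)\in(0,1/4]$ and $C=C(d,n,r)$ with the following property. Let $M\ge2$ be an integer, let $k\ge2$ and $|J|\le M^n/k$, and let $\pi$ be an $(r,\theta/M)$-bundle on $J$ at frequency $k$. Then, for every weight $w$ and every $g\in\mathcal G_k$,
\be\label{orthest}
\int[g]^w_J(X)^2\,d\pi(X)\le C\,\frac{M(\log2M)^{2n}}{k}\,\|g\|_{2,J}^2.
\ee
\end{proposition}
\begin{proof}
This is proved in Section \ref{secorth}.
\end{proof}

\begin{proposition}\label{lin}
Let $0<s<1/4$. Let $\Omega\subset\R^d$ be bounded and open, and let $\Omega_0\subset\Omega$ be compact. Let $E$ be bounded and continuous on $[0,1]\times\R^d$, and uniformly Lipschitz in $x$. Let $f$ be integrable, with $0\le f\le1$, and transported by the flow $\dot X=V$, $\dot V=E(t,X)$. Suppose that $E=E'+E''$, where $E''\in L^\infty_tH^j_x$ for all $j$, and that
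\be\label{hyp}
\begin{gathered}
\sup_{t}\int_{\R^d\times\Omega}f\,dx\,dv\le\fm,\qquad\int_0^1\!\!\int_{\R^d\times\Omega}|E'|f\,dx\,dv\,dt\le\fa,\\
\|\Pi_\lambda E''\|_2\le\fb\lambda^s\quad\text{for all }\lambda\ge1.
\end{gathered}
\ee
Then, for every weight $w$ that vanishes for $v\notin\Omega_0$ and every $k$,
\be\label{linest}
\|P_k\rho_w\|_2\le C(d,s,\Omega_0,\Omega)\,k^{-s}\big(\fm^{1/2}+(\fm\fa)^{1/4}+(\fm\fb)^{1/3}\big).
\ee
\end{proposition}
\begin{proof}
This is proved in Section \ref{seclin}.
\end{proof}

\begin{proposition}\label{unif}
Under the assumptions of Theorem \ref{main}, there is $\epsilon>0$ such that the following holds. Let $w$ be a weight that vanishes for $v$ outside a compact set $\Omega_0$, and let $\rho^\nu_w=\int wf^\nu dv$. Then, for all $s<1/4$ and all finite signed measures $\eta$ on $\R^d$,
\begin{gather}
\|P_k\rho^\nu_w\|_{2,[T,T+1]}\lesssim_s k^{-s},\label{unif1}\\
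\Big|\int_T^{T+1}\!\!\int(\eta*P_kE^\nu)\,\rho^\nu_w\,dx\,dt\Big|\lesssim|\eta|(\R^d)\,k^{-\epsilon}.\label{unif2}
\end{gather}
The constants depend on $d,\gamma,f_0,\Omega_0$, but not on $\nu,T,k,w$.
\end{proposition}
\begin{proof}
This is proved in Section \ref{secunif}.
\end{proof}

\step{2}{Proof of Theorem \ref{main} from Proposition \ref{unif}.}

Conservation of mass gives $\|\nabla_x^jP_kE^\nu(t)\|_{L^\infty}\lesssim k^{d+\gamma+j}$ for $j=0,1$. Let $\varphi\in C_c^\infty(\R^{2d})$ and $0\le t_2-t_1\le1$. The components of $\mathbf 1_{[t_1,t_2]}\nabla_v\varphi$ are constant multiples of weights. Hence the equation and \eqref{unif2} give
\[
\Big|\int\varphi\,\big(f^\nu(t_2)-f^\nu(t_1)\big)\Big|\lesssim_\varphi\sum_k\min\big\{k^{-\epsilon},\,k^{d+\gamma}(t_2-t_1)\big\}.
\]
The right side tends to zero with $t_2-t_1$. By the Arzel\`a--Ascoli theorem, there is a sequence $\nu\to0$ along which $f^\nu(t)\to f(t)$ weak-$*$ in $L^\infty$ for every $t$. The limit is weak-$*$ continuous in time.

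The bound \eqref{kin} gives tightness in $v$. It also bounds the mean displacement of the particles up to time $t$ by $Ct$, which gives tightness in $x$. Thus $f^\nu(t)\to f(t)$ against all bounded continuous functions. The first two assertions of \eqref{cons} follow, and \eqref{reg} follows from \eqref{unif1}.

We also have $\widehat{\rho^\nu}(t)\to\widehat\rho(t)$ pointwise and boundedly. Lower semicontinuity of $\mathcal K$ and Fatou's lemma in \eqref{Wnu} give the energy inequality for $\sigma=1$. If $d\le2$, then $\rho^\nu(t)$ is bounded in $L^2$, so the region $|\xi|\ge\lambda$ contributes $O(\lambda^{\gamma-1})$ to \eqref{Wnu}. Hence $\mathcal W^\nu(f^\nu(t))\to\mathcal W(f(t))$, and the energy inequality also holds for $\sigma=-1$.

Now let $\varphi$ be as in Definition \ref{defweak}. For fixed $k$, $t$ and $\eta$, the functions $\eta*P_kE^\nu(t)$ converge uniformly to $\eta*P_kE(t)$, by dominated convergence on the Fourier side. Therefore
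\[
\int(\eta*P_kE^\nu)\cdot\nabla_v\varphi\,f^\nu\,dx\,dv\,dt\ \longrightarrow\ I_k(\eta):=\int(\eta*P_kE)\cdot\nabla_v\varphi\,f\,dx\,dv\,dt.
\]
By \eqref{unif2}, both sides are $O_\varphi(|\eta|(\R^d)k^{-\epsilon})$. Take $\eta$ to be the Dirac mass $\delta_0$, sum over $k$, and pass to the limit in the equation for $f^\nu$. This gives
\[
\int f(\p_t\varphi+v\cdot\nabla_x\varphi)\,dx\,dv\,dt+\sum_kI_k(\delta_0)=-\int f_0\,\varphi(0)\,dx\,dv.
\]
The force term in \eqref{weak} equals $\sum_kI_k(\eta_h)$. We have $I_k(\eta_h)\to I_k(\delta_0)$ as $h\to0$, with the summable bound $Ck^{-\epsilon}$. This proves \eqref{weak}. \qed

\subsection{General ideas}\label{ideas}

By duality, an averaging lemma is a bound for the time integral of a function of frequency $k$ along a typical characteristic. Along straight lines this integral gains $k^{-1/2}$ in $L^2$. The characteristics of a rough force are not straight to within one wavelength on the time scales that we need. However, the low frequencies of the force bend neighbouring characteristics in almost the same way. Proposition \ref{orth} shows that nearly free \emph{relative} motion is enough.

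We therefore cut each characteristic into maximal intervals on which it belongs to a bundle. The number of cuts is governed by the integrals of the dyadic pieces of the force along the characteristic. Proposition \ref{orth} bounds those integrals in terms of the number of cuts. This loop closes for $s<1/4$, and most of the time is then spent in intervals of length at least about $k^{-1/2}$.

In the nonlinear problem the density has about $1/4$ of a derivative, so the force has about $1/4-\gamma$. This suggests the condition $\gamma<1/2$. The data may be large because \eqref{linest} is sublinear in $\fb$. The stronger restriction for $d\ge3$ comes from fast particles, which we control only through the kinetic energy.

\subsection{Open problems}\label{open}

Our argument leaves the following questions unanswered.
\begin{enumerate}
\item[(i)] Does Theorem \ref{main} hold for $1/\bar d\le\gamma<1$? We do not claim that our range is optimal.
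\item[(ii)] Are the solutions constructed here unique? Do they conserve the energy and the $L^q$ norms?
\end{enumerate}

\subsection{Table of notation and plan of the paper}

\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Notation & Defined in & Meaning\\ \hline
$\gamma$ & below \eqref{VR} & derivatives lost by the force\\
$\bar d$ & Theorem \ref{main} & $\max\{d,2\}$\\
$[g]^w_J(X)$ & \eqref{bracket} & maximal integral of $g$ along $X$\\
$\fm,\fa,\fb$ & \eqref{hyp} & mass, size of $E'$, size of $E''$\\
$N_I$, $W_k$ & \eqref{NW} & effect of the force near one characteristic\\
$\mathcal P_k(z)$ & Definition \ref{good} & maximal good intervals\\
$A$ & \eqref{Adef} & bootstrap norm\\ \hline
\end{tabular}
\end{center}

Sections \ref{secorth}, \ref{seclin} and \ref{secunif} prove Propositions \ref{orth}, \ref{lin} and \ref{unif}, in this order. Only the last section uses the relation between $E$ and $\rho$.

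\section{Induction on time scales: Proof of Proposition \ref{orth}}\label{secorth}

\subsection{Two elementary lemmas}

For $q\in C^1(J)$ and $u\in L^1(J)$, integration by parts gives
\be\label{abel}
\sup_{J'\subset J}\Big|\int_{J'}q\,u\,dt\Big|\le\|q\|_J\sup_{J'\subset J}\Big|\int_{J'}u\,dt\Big|.
\ee

\begin{lemma}\label{taylor}
Let $g\in\mathcal G_k$, let $X,y\in C^1(J;\R^d)$, and let $c=c(t)$ be a weight that depends only on time. Then
\[
\sup_{J'\subset J}\Big|\int_{J'}c\,\big(g(t,X+y)-g(t,X)\big)dt\Big|\le\sum_{\beta\ne0}\frac{\|y\|_J^{|\beta|}}{\beta!}\,[\p^\beta_x g]^c_J(X).
\]
\end{lemma}
\begin{proof}
We have $\|\p_x^\beta g(t)\|_{L^\infty}\lesssim k^{d/2}(2k)^{|\beta|}\|g(t)\|_{L^2}$. Hence the Taylor series of $g(t,X+y)$ in $y$ converges and can be integrated term by term. Apply \eqref{abel} with $q=y^\beta$, and note that $\|\cdot\|_J$ is submultiplicative.
\end{proof}

\begin{lemma}\label{two}
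Let $y$ be the difference of two paths in an $(r,\theta)$-bundle, with $\theta\le1/4$. Let $t_0\in J$ and $\ell=|y(t_0)|+|J||\dot y(t_0)|$. Then
\[
|J|\osc_J\dot y\le4\theta(\ell+k^{-1}),\qquad\sup_J\big(|y|+|J||\dot y|\big)\le6(\ell+k^{-1}).
\]
\end{lemma}
\begin{proof}
By condition (iii),
\[
\|y\|_J\le2\ell+2|J|\osc_J\dot y\le2\ell+\tfrac12(\|y\|_J+k^{-1}).
\]
Thus $\|y\|_J\le4\ell+k^{-1}$. Both claims follow from this and (iii).
\end{proof}

\subsection{The induction}

Implicit constants in this subsection depend only on $d,n,r$. By the Cauchy--Schwarz inequality, conditions (i) and (ii) give
\be\label{triv}
\int\Big(\int_J|g(t,X(t))|\,dt\Big)^2d\pi\lesssim|J|\,\|g\|_{2,J}^2.
\ee
This proves \eqref{orthest} for $n=0$.

Let $n\ge1$, and assume the proposition for $n-1$ and all $r$. Translate time so that $J=[0,\tau]$. We take $\theta(d,n,r)\le\theta(d,n-1,r)$, so we may assume that $k\tau>M^{n-1}$. Set
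\be\label{ph}
p=\lceil k\tau/M^{n-1}\rceil,\qquad h=p/k.
\ee
Then $2\le p\le M$, $h/\tau\le2$ and $h^2/\tau\le2M/k$. Divide $J$ into consecutive intervals $J_1,\dots,J_p$ of length $\tau/p\le M^{n-1}/k$.

\step{1}{Free motion relative to a reference path.}

Tile phase space by boxes $B$, each the product of a cube of side $h$ in $x$ and a cube of side $h/\tau$ in $v$. We keep only the boxes that contain the initial state of some path in $\Gamma$. For each of them, choose one such path $X_B$, and put
\[
X_{B,x,v}(t)=X_B(t)+x+tv,\qquad c_B(t)=w(t,X_B(t),\dot X_B(t)).
\]
Fix a smooth $\chi_0:\R^{2d}\to[0,1]$ that equals $1$ on $[-1,1]^{2d}$ and is supported in $[-2,2]^{2d}$. Let
\[
\chi(x,v)=\chi_0(x/h,\tau v/h),\qquad Q=[-2h,2h]^d\times[-2h/\tau,2h/\tau]^d.
\]

Let $X\in\Gamma$ start in $B$, and let $(x,v)$ be the initial state of $X-X_B$. Then $\chi(x,v)=1$. The path $e=X-X_{B,x,v}$ satisfies $e(0)=\dot e(0)=0$. Lemma \ref{two}, with $\theta/M$ in place of $\theta$, gives
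\[
\|e\|_J\le2\tau\osc_J(\dot X-\dot X_B)\le C_d\,\theta h/M\le k^{-1}
\]
if $\theta$ is small. Since $\tau\le1$, the same lemma gives $|w(t,X,\dot X)-c_B(t)|\lesssim h/\tau$. By Lemma \ref{taylor},
\[
[g]^w_J(X)\le\sum_\beta\frac{k^{-|\beta|}}{\beta!}\,[\p_x^\beta g]^{c_B}_J(X_{B,x,v})+C\frac h\tau\int_J|g(t,X)|\,dt.
\]
By \eqref{triv}, the square of the last term has integral $\lesssim(h^2/\tau)\|g\|_{2,J}^2\lesssim(M/k)\|g\|_{2,J}^2$. For the sum over $\beta$ we use condition (ii) at $t=0$, Minkowski's inequality and \eqref{bern}. It therefore suffices to prove, for all $g\in\mathcal G_k$, that
\be\label{goal}
\sum_B\int\chi\,[g]^{c_B}_J(X_{B,x,v})^2\,dx\,dv\lesssim(\log2M)^2\Lambda\|g\|_{2,J}^2,\qquad\Lambda:=\frac{M(\log2M)^{2n-2}}k.
\ee

\step{2}{The new paths form a bundle on each $J_i$.}

Let $\tilde\pi$ be the sum over $B$ of the images of Lebesgue measure on $Q$ under $(x,v)\mapsto X_{B,x,v}$. We check the conditions of Definition \ref{bundle}.

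The speeds are at most $r'=r+4\sqrt d$.

For fixed $B$ and $t$, the map from $(x,v)$ to the state of $X_{B,x,v}$ at time $t$ preserves Lebesgue measure. Suppose that the images of $Q$ for two boxes $B,B'$ meet. Then $y=X_B-X_{B'}$ satisfies $|y(t)|+\tau|\dot y(t)|\lesssim h$. By Lemma \ref{two}, the same bound holds at time $0$. For a given $B$, this leaves a bounded number of choices of $B'$. Hence $C_d^{-1}\tilde\pi$ satisfies (ii) on all of $J$.

The difference of two new paths has the form $\tilde y=y+x+tv$, where $y=X_B-X_{B'}$ and $\|x+tv\|_J\lesssim p/k$. For $J'\subset J_i$, it follows that
\[
|J_i|\osc_{J'}\dot{\tilde y}=\frac\tau p\osc_{J'}\dot y\le\frac\theta{pM}\Big(\|\tilde y\|_{J'}+\frac{C_dp}k\Big)\le\frac{C_d\theta}M\big(\|\tilde y\|_{J'}+k^{-1}\big).
\]

Choose $\theta$ so small that $C_d\theta\le\theta(d,n-1,r')$. The induction hypothesis then applies to $C_d^{-1}\tilde\pi$ on $J_i$. Along $X_{B,x,v}$, the weights $w$ and $c_B$ differ by $O(h/\tau)$, and we bound the resulting error by \eqref{triv} as in Step 1. We obtain, for all $g\in\mathcal G_k$,
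\be\label{piece}
\sum_B\int_Q[g]^{c_B}_{J_i}(X_{B,x,v})^2\,dx\,dv\lesssim\Lambda\|g\|_{2,J_i}^2.
\ee

\step{3}{Almost orthogonality of the intervals $J_i$.}

We may assume that $g$ is scalar. Define
\[
F_i(B,x,v)=\int_{J_i}c_B(t)\,g(t,X_{B,x,v}(t))\,dt,\qquad\langle F,F'\rangle=\sum_B\int\chi\,F\,\overline{F'}\,dx\,dv.
\]
We claim that
\be\label{cross}
|\langle F_i,F_j\rangle|\lesssim(1+|i-j|)^{-2}\Lambda\,\|g\|_{2,J_i}\|g\|_{2,J_j}.
\ee
For $|i-j|\le1$ this follows from \eqref{piece}. Suppose that $|i-j|\ge2$. Let $t_j$ be the left endpoint of $J_j$, and set
\[
D=\frac h\tau(\nabla_v-t_j\nabla_x),\qquad q(t)=\frac{p(t-t_j)}\tau.
\]
For any smooth function $u$ on $\R^d$,
\[
D\big[u(X_{B,x,v}(t))\big]=q(t)\,k^{-1}(\nabla u)(X_{B,x,v}(t)).
\]
Let $G=k^2\Delta_x^{-1}g$. Since $k\ge2$, we have $G\in\mathcal G_k$ and $\|G\|_{2,J_i}\le4\|g\|_{2,J_i}$. Moreover,
\[
F_i=(D\cdot D)H,\qquad H=\int_{J_i}q^{-2}c_B\,G(t,X_{B,x,v})\,dt.
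\]
On $J_i$, the function $q^{-2}$ is monotone and at most $(|i-j|-1)^{-2}$. Hence \eqref{abel} gives
\[
|H|\lesssim|i-j|^{-2}\,[G]^{c_B}_{J_i}(X_{B,x,v}).
\]
On the other hand, $\|q\|_{J_j}\le2$, and the first and second $D$-derivatives of $\chi$ are bounded. Using \eqref{abel} again, we get
\[
|(D\cdot D)(\chi F_j)|\lesssim\mathbf 1_Q\sum_{|\beta|\le2}k^{-|\beta|}[\p_x^\beta g]^{c_B}_{J_j}(X_{B,x,v}).
\]
Integrate by parts twice in $\langle F_i,F_j\rangle$, and apply the Cauchy--Schwarz inequality and \eqref{piece}. This proves \eqref{cross}.

For a set $\mathcal S$ of indices, let $F_{\mathcal S}=\sum_{i\in\mathcal S}F_i$. Summing \eqref{cross} gives
\be\label{block}
\langle F_{\mathcal S},F_{\mathcal S}\rangle\lesssim\Lambda\sum_{i\in\mathcal S}\|g\|_{2,J_i}^2.
\ee

\step{4}{The supremum over subintervals.}

We use the Rademacher--Menshov argument. A subinterval of $J$ consists of parts of at most two of the $J_i$ and a run of whole ones. The run is a union of dyadic blocks of indices, with at most two blocks of each length. Hence
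\[
[g]^{c_B}_J(X_{B,x,v})\le2\Big(\sum_i[g]^{c_B}_{J_i}(X_{B,x,v})^2\Big)^{1/2}+2\sum_{2^j\le p}\Big(\sum_{\substack{\mathcal S\text{ dyadic}\\|\mathcal S|=2^j}}|F_{\mathcal S}|^2\Big)^{1/2}.
\]
There are $O(\log2M)$ values of $j$, and dyadic blocks of equal length are disjoint. Now \eqref{piece} and \eqref{block} give \eqref{goal}. This completes the induction. \qed

\section{The stopping time argument: Proof of Proposition \ref{lin}}\label{seclin}

Implicit constants in this section depend only on $d,s,\Omega_0,\Omega$. Let $(X_z,V_z)$ be the characteristic that starts at $z\in\R^{2d}$, and let $d\mu=f(0,z)\,dz$. Write $E_l=P_lE''$, so that $\|E_l\|_2\lesssim\fb l^s$. Fix $r\ge1$ such that $|v|\le r$ on $\Omega$, and set
\[
\delta=\tfrac14\big(\tfrac14-s\big),\qquad n=\lceil1/\delta\rceil,\qquad\theta_*=\tfrac14\theta(d,n,r).
\]

\subsection{Good intervals}

An \emph{excursion} of $z$ is a connected component of $\{t\in[0,1]:V_z(t)\in\Omega\}$ on which $V_z$ visits $\Omega_0$. Let $\mathcal T(z)$ be the union of the excursions. It is relatively open in $[0,1]$. For an interval $I$, define
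\be\label{NW}
\begin{split}
N_I(l,z)&=\sum_\beta\frac{l^{-|\beta|}}{\beta!}\,[\p_x^\beta E_l]_I(X_z),\\
W_k(I,z)&=k\int_I|E'(t,X_z)|\,dt+\sum_l\min\{l,k\}\,N_I(l,z).
\end{split}
\ee

\begin{definition}\label{good}
A closed dyadic interval $I\subset[0,1]$ is \emph{$k$-good for $z$} if
\[
I\subset\mathcal T(z)\qquad\text{and}\qquad|I|\,W_k(I,z)\le\theta_*k^{-\delta}.
\]
We denote by $\mathcal P_k(z)$ the collection of maximal $k$-good intervals.
\end{definition}

A dyadic subinterval of a $k$-good interval is $k$-good. A $k$-good interval is also $l$-good for every $l\le k$. The qualitative assumptions on $E$ and $E''$ imply that $W_k([0,1],z)<\infty$. Hence all sufficiently short dyadic intervals in $\mathcal T(z)$ are $k$-good. The members of $\mathcal P_k(z)$ therefore cover $\mathcal T(z)$, and their interiors are disjoint.

\begin{lemma}\label{goodest}
Let $I$ be a dyadic interval, and let $Z$ be the set of $z$ for which $I$ is $k$-good. For every weight $w$ and every $g\in\mathcal G_k$,
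\begin{align*}
\int_Z[g]^w_I(X_z)^2\,d\mu&\lesssim k^{2\delta}\min\{|I|,k^{-1}\}\,\|g\|_{2,I}^2,\\
\int_ZN_I(k,z)^2\,d\mu&\lesssim k^{2\delta}\min\{|I|,k^{-1}\}\,\|E_k\|_{2,I}^2.
\end{align*}
\end{lemma}

\begin{proof}
The second estimate follows from the first and \eqref{bern}. Let $\pi$ be the image of $\mu|_Z$ under $z\mapsto X_z|_I$. It satisfies conditions (i) and (ii) of Definition \ref{bundle}, because $I\subset\mathcal T(z)$ and $f\le1$. If $|I|\le1/k$, which includes the case $k=1$, the estimate follows from \eqref{triv}.

Suppose that $|I|>1/k$. We check condition (iii). Let $z,z'\in Z$, $y=X_{z'}-X_z$ and $J'\subset I$. For every interval $J''\subset J'$,
\[
\Big|\int_{J''}\big(E_l(t,X_{z'})-E_l(t,X_z)\big)dt\Big|\le\min\{1,l\|y\|_{J'}\}\big(N_I(l,z)+N_I(l,z')\big).
\]
This follows from Lemma \ref{taylor} if $l\|y\|_{J'}\le1$, and from the triangle inequality otherwise. Also,
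\[
\min\{1,l\|y\|_{J'}\}\le\min\{l,k\}\big(\|y\|_{J'}+k^{-1}\big).
\]
Sum over $l$ and add the contribution of $E'$. Since $\ddot y=E(t,X_{z'})-E(t,X_z)$, we get
\[
|I|\osc_{J'}\dot y\le|I|\big(W_k(I,z)+W_k(I,z')\big)\big(\|y\|_{J'}+k^{-1}\big)\le2\theta_*k^{-\delta}\big(\|y\|_{J'}+k^{-1}\big).
\]
Let $M=\lceil k^\delta\rceil$. Then $2\le M\le2k^\delta$, $|I|\le M^n/k$, and $2\theta_*k^{-\delta}\le\theta(d,n,r)/M$. Proposition \ref{orth} applies, and $M(\log2M)^{2n}\lesssim k^{2\delta}$.
\end{proof}

For a dyadic length $\tau\le1$, define
\[
n_{k,\tau}=\int\#\{I\in\mathcal P_k(z):|I|=\tau\}\,d\mu,\qquad\omega_k=\sum_\tau\big(\min\{\tau,k^{-1}\}\,n_{k,\tau}\big)^{1/2}.
\]
For each $\tau$, apply the Cauchy--Schwarz inequality in $(I,z)$ and Lemma \ref{goodest}. This gives
\be\label{pair}
\int\sum_{I\in\mathcal P_k(z)}[g]^w_I(X_z)\,d\mu\lesssim k^\delta\omega_k\|g\|_2\qquad(g\in\mathcal G_k).
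\ee
In the same way, the total impulse
\[
\mathcal F=\sum_l\int\sum_{I\in\mathcal P_l(z)}N_I(l,z)\,d\mu
\]
satisfies
\be\label{flux}
\mathcal F\lesssim\fb\sum_ll^{s+\delta}\omega_l.
\ee
Note that $\mathcal F$ is finite, since $N_I(l,z)\lesssim|I|\,\|E_l\|_\infty$ and $\sum_l\|E_l\|_\infty<\infty$.

\subsection{Counting the good intervals}

\begin{lemma}\label{count}
Let $U=\fa+\mathcal F$. Then
\[
n_{k,\tau}\lesssim k^{2\delta}\min\Big\{\frac\fm\tau,\ \fm+(1+k\tau)U+\tau^2k^{3/2}\fb^2\Big\}.
\]
\end{lemma}

\begin{proof}
Good intervals lie in $\mathcal T(z)$, so $\tau n_{k,\tau}\le\int|\mathcal T(z)|\,d\mu\le\fm$. This is the first bound, and it also settles the case $\tau=1$.

For an interval $I\subset\mathcal T(z)$, put
\[
u(I,z)=\int_I|E'(t,X_z)|\,dt+\sum_l\sum_{\substack{J\in\mathcal P_l(z)\\J\subset I}}N_J(l,z).
\]
If we sum $u$ over intervals with disjoint interiors and integrate against $\mu$, the result is at most $U$.

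Let $\tau<1$. The dyadic parent of a member of $\mathcal P_k(z)$ is not $k$-good. There are two possible reasons.

\medskip\noindent\textbf{Case 1.}\quad The parent is not contained in $\mathcal T(z)$.\medskip

The parent then contains an endpoint of an excursion. For fixed $\tau$, each excursion accounts for at most eight such members.

On an excursion $I$ other than $[0,1]$, the velocity oscillates by at least $\operatorname{dist}(\Omega_0,\R^d\setminus\Omega)$. This oscillation is at most $u(I,z)$, because $I$ is a union of members of $\mathcal P_l(z)$ for each $l$. The set of $z$ for which $[0,1]$ is an excursion has $\mu$-measure at most $\fm$. Hence Case 1 contributes $O(\fm+U)$ to $n_{k,\tau}$.

\medskip\noindent\textbf{Case 2.}\quad The parent $I$ lies in $\mathcal T(z)$, and $2\tau W_k(I,z)>\theta_*k^{-\delta}$.\medskip

If $I$ is not $l$-good, then it is the union of the members of $\mathcal P_l(z)$ that it contains, up to a null set. In that case $N_I(l,z)$ is at most the sum of $N_J(l,z)$ over these members. This applies in particular to all $l\ge k$. Consequently,
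\be\label{alt}
\frac{\theta_*k^{-\delta}}{2\tau}<k\,u(I,z)+u_1(I,z),\qquad u_1(I,z):=\sum_{l<k}l\,N_I(l,z)\,\mathbf 1_{\{I\text{ is $l$-good for }z\}}.
\ee
By Minkowski's inequality and Lemma \ref{goodest},
\[
\Big(\sum_{|I|=2\tau}\int u_1(I,z)^2\,d\mu\Big)^{1/2}\lesssim\sum_{l<k}l^{1/2+\delta}\,\fb\,l^s\lesssim\fb k^{3/4}.
\]
One of the two terms on the right of \eqref{alt} is at least half of the left side. We use Chebyshev's inequality in $L^1$ for $u$ and in $L^2$ for $u_1$. Case 2 then contributes $O(k^{1+\delta}\tau U+k^{2\delta}\tau^2k^{3/2}\fb^2)$.
\end{proof}

\subsection{Closing the estimate}

Set
\[
S=\fm^{1/2}+(\fm U)^{1/4}+(\fm\fb)^{1/3},\qquad S_0=\fm^{1/2}+(\fm\fa)^{1/4}+(\fm\fb)^{1/3}.
\]
Let $\zeta=\min\{k\tau,1\}$, so that $\min\{\tau,k^{-1}\}=\zeta/k$. Bounding minima by geometric means, we find
\begin{align*}
\frac\zeta k\min\Big\{\frac\fm\tau,(1+k\tau)U\Big\}&\le\frac\zeta k\Big(\frac{\fm U(1+k\tau)}\tau\Big)^{1/2}\le(2\zeta)^{1/2}k^{-1/2}(\fm U)^{1/2},\\
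\frac\zeta k\min\Big\{\frac\fm\tau,\tau^2k^{3/2}\fb^2\Big\}&\le\frac\zeta k\Big(\frac\fm\tau\Big)^{2/3}\big(\tau^2k^{3/2}\fb^2\big)^{1/3}=\zeta k^{-1/2}(\fm\fb)^{2/3}.
\end{align*}
By Lemma \ref{count}, it follows that $(\zeta/k)\,n_{k,\tau}\lesssim k^{2\delta-1/2}\zeta^{1/2}S^2$. Since $\sum_\tau\zeta^{1/4}\lesssim\log2k$, we obtain
\be\label{omega}
\omega_k\lesssim k^{2\delta-1/4}S.
\ee
Insert this in \eqref{flux}. Since $s+3\delta-1/4=-\delta$, we get $\mathcal F\lesssim\fb S$. Therefore
\[
S\lesssim S_0+(\fm\fb S)^{1/4}\le S_0+S_0^{3/4}S^{1/4}.
\]
As $S$ is finite, we conclude that $S\lesssim S_0$.

Finally, let $w$ vanish for $v\notin\Omega_0$. Then $w(t,X_z,V_z)=0$ for $t\notin\mathcal T(z)$. For any $g\in L^2([0,1]\times\R^d)$, the estimates \eqref{pair} and \eqref{omega} give
\[
\Big|\int_0^1\!\!\int g\,P_k\rho_w\,dx\,dt\Big|\le\int\sum_{I\in\mathcal P_k(z)}[P_kg]^w_I(X_z)\,d\mu\lesssim k^{3\delta-1/4}S_0\|g\|_2.
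\]
Since $3\delta-1/4<-s$, this proves \eqref{linest}. \qed

\section{Bootstrap argument: Proof of Proposition \ref{unif}}\label{secunif}

We drop the superscript $\nu$. Implicit constants do not depend on $\nu$. The bound \eqref{kin} is uniform in time, so we may translate $[T,T+1]$ to $[0,1]$. We may also assume that $f_0\ne0$.

Let $0<\epsilon<1/4$, and set
\[
s=\tfrac14-\epsilon,\qquad\kappa=\bar d-2+2\epsilon>0.
\]
We take $\epsilon$ so small that
\be\label{cond}
\gamma+\kappa\big(\tfrac\gamma2+\epsilon\big)\le2s-\epsilon.
\ee
At $\epsilon=0$, the two sides equal $\gamma\bar d/2$ and $1/2$. Since $\gamma<1/\bar d$, every sufficiently small $\epsilon$ is allowed. It therefore suffices to prove \eqref{unif1} for this value of $s$.

Decompose the density by speed: $\rho=\sum_R\rho_R$, where $\rho_R=\int\psi_R(v)f\,dv$. By \eqref{kin}, $\|\rho_R(t)\|_{L^1}\lesssim R^{-2}$. Our bootstrap quantity is
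\be\label{Adef}
A=\sup_{k,R}\,k^sR^{-\kappa}\|P_k\rho_R\|_2.
\ee
By Bernstein's inequality, the terms with $k=1$ are $O(1)$.

\step{1}{Rescaling one velocity shell.}

Fix $R$. The function $\tilde f(t,x,v)=f(t,Rx,Rv)/\|f_0\|_{L^\infty}$ is transported by the flow of the force $\tilde E(t,x)=R^{-1}E(t,Rx)$. We apply Proposition \ref{lin} to $\tilde f$, taking $w$ to be a fixed multiple of $\psi_R(Rv)$ and $\Omega_0$ to be its support. We take $\Omega=\{1/4<|v|<4\}$ if $R\ge2$, and $\Omega=\{|v|<4\}$ if $R=1$. These choices are the same for all $R\ge2$.

By \eqref{kin}, we may take $\fm=CR^{-2-2d}$. If $\fa$ and $\fb$ satisfy \eqref{hyp} for some splitting of $\tilde E$, then undoing the scaling gives
\be\label{scaled}
\|P_k\rho_R\|_2\lesssim R^{3d/2}(kR)^{-s}\big(\fm^{1/2}+(\fm\fa)^{1/4}+(\fm\fb)^{1/3}\big)\qquad(k\ge2).
\ee
First use the splitting $\tilde E'=\tilde E$, $\tilde E''=0$, with $\fa=\|E\|_\infty\fm$ and $\fb=0$. The right side of \eqref{scaled} is then at most $C_\nu k^{-s}R^{d/2-1}\le C_\nu k^{-s}R^\kappa$. Hence $A<\infty$ for each $\nu$.

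\step{2}{Splitting the force.}

Write $E=K*\rho$, where $K$ is the regularized kernel. Uniformly in $\nu$,
\be\label{mult}
\|K*P_kg\|_q\lesssim k^\gamma\|P_kg\|_q\qquad(q=1,2).
\ee
For $k\ge2$, this follows by scaling and because $e^{\nu\Delta}$ is a contraction on $L^q$. For $k=1$, we sum the same bound over the dyadic frequencies below $4$, which is possible since $\gamma>0$.

Let $R_k=Rk^{\gamma/2+\epsilon}$. At frequency $k$ we separate the particles that are faster than $R_k$:
\[
P_kE=E'_{(k)}+E''_{(k)},\qquad E'_{(k)}=\sum_{R'>R_k}K*P_k\rho_{R'},\qquad E''_{(k)}=\sum_{R'\le R_k}K*P_k\rho_{R'}.
\]
By \eqref{mult}, \eqref{Adef} and \eqref{cond},
\be\label{split}
\begin{split}
\|E'_{(k)}\|_1&\lesssim k^\gamma R_k^{-2}=R^{-2}k^{-2\epsilon},\\
\|E''_{(k)}\|_2&\lesssim Ak^{\gamma-s}R_k^\kappa\le AR^\kappa k^{s-\epsilon}.
\end{split}
\ee
Put $E'=\sum_kE'_{(k)}$ and $E''=\sum_kE''_{(k)}$. Because of the factor $e^{-\nu|\xi|^2}$ in $\widehat K$, we have $E''\in L^\infty_tH^j_x$ for all $j$. Moreover,
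\be\label{split2}
\|E'\|_1\lesssim R^{-2},\qquad\|\Pi_\lambda E''\|_2\lesssim(1+A)R^\kappa\lambda^s\quad\text{for all }\lambda>0.
\ee
The first bound follows from \eqref{split}, and so does the second when $\lambda\ge1$. When $\lambda<1$, the mass bound gives $|\widehat{E''}|\lesssim1$ for $|\xi|\le\lambda$. Hence $\|\Pi_\lambda E''\|_2\lesssim\lambda^{d/2}\le\lambda^s$.

\step{3}{The uniform bound on $A$.}

After rescaling, \eqref{split2} shows that \eqref{hyp} holds for $\tilde f$ with
\[
\fa=CR^{-3-d},\qquad\fb=C(1+A)R^{\kappa-1-d/2-s}.
\]
Substituting these values and $s=1/4-\epsilon$ in \eqref{scaled}, we get, for $k\ge2$,
\[
k^s\|P_k\rho_R\|_2\lesssim R^{\frac d2-\frac54+\epsilon}+R^{\frac34(d-2)+\epsilon}+(1+A)^{1/3}R^{\frac\kappa3+\frac23(d-2+2\epsilon)}.
\]
Each of the three exponents of $R$ is at most $\kappa$. Hence $A\lesssim1+(1+A)^{1/3}$. Since $A$ is finite, $A\lesssim1$.

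\step{4}{The estimates \eqref{unif1} and \eqref{unif2}.}

Use the splitting of Step 2 with $R=1$. Apply Proposition \ref{lin} to $f/\|f_0\|_{L^\infty}$ and the given weight $w$, with $\Omega$ an open ball containing $\Omega_0$. By \eqref{split2} and Step 3, we have $\fm,\fa,\fb\lesssim1$. This proves \eqref{unif1}.

We also have $\|\rho_w\|_\infty\lesssim1$, and $E''_{(k)}\in\mathcal G_k$. Therefore \eqref{split} and \eqref{unif1} give
\begin{align*}
\Big|\int_0^1\!\!\int(\eta*P_kE)\,\rho_w\,dx\,dt\Big|&\le|\eta|(\R^d)\Big(\|E'_{(k)}\|_1\|\rho_w\|_\infty+\|E''_{(k)}\|_2\sum_{k/4\le l\le4k}\|P_l\rho_w\|_2\Big)\\
&\lesssim|\eta|(\R^d)\big(k^{-2\epsilon}+k^{-\epsilon}\big).
\end{align*}
This is \eqref{unif2}. The proofs of Proposition \ref{unif} and Theorem \ref{main} are complete. \qed

\end{document}
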